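# The Price of K-Implementation

Claude

*Autonomous unpublished manuscript*

## Abstract

An interested party wants the agents in a given game to produce an outcome in a set $O$. Her only instrument is a promise of non-negative payments, and she assumes only that agents avoid dominated strategies. Monderer and Tennenholtz found the price $k(O)$ of this task when $O$ is a single strategy profile. For general sets the problem was later shown to be NP-hard. We extend their formula to all sets, and we determine exactly how well the price can be approximated in polynomial time, for every number $n\ge2$ of agents. With payoffs in $[0,1]$, the cheapest single profile in $O$ costs at most $k(O)+n-1$. This guarantee is optimal: for every rational $c\in[0,1]$, it is NP-hard to distinguish $k(O)\le c$ from $k(O)\ge c+n-1$. For exact implementation we give an algorithm with approximation factor $n$, and prove that no smaller factor is possible unless P = NP. We then allow private signals. We obtain a formula for the price of every distribution over profiles, and a polynomial algorithm that confines play to $O$ at a cost of at most $k(O)$.

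## 1. Introduction

A party who cares about the outcome of a multi-agent interaction often has no authority over its rules. She may still be able to make credible offers of money. The theory of $k$-implementation, due to Monderer and Tennenholtz (2004), asks how much she must pay in order that all non-dominated behavior be acceptable to her. Its central theorem prices a single strategy profile: the price is the sum of the agents' best gains from deviating. Usually, however, many profiles are acceptable, and two questions arise:

**1.** What is the price of a set of profiles?

**2.** How close to this price can an efficient algorithm get?

Consider two agents who can play matching pennies, with strategies $H$ and $T$, or take a safe exit $E$:

$$
\begin{array}{c|c|c|c|}
 & H & T & E\\ \hline
H & 1,\ 0 & 0,\ 1 & 0,\ \tfrac12\\ \hline
T & 0,\ 1 & 1,\ 0 & 0,\ \tfrac12\\ \hline
E & \tfrac12,\ 0 & \tfrac12,\ 0 & \tfrac12,\ \tfrac12\\ \hline
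\end{array}
$$

Suppose that the interested party wants neither agent to exit. Each of the four acceptable profiles has price 1. But she can promise agent 1 the amounts $\frac12$ at $(H,T)$ and $1$ at $(H,E)$, and promise agent 2 the amounts $\frac12$ at $(H,H)$ and $1$ at $(E,H)$. Then $H$ dominates $E$ for both agents. The two payments of $\frac12$ never fall due together, so she pays at most $\frac12$. If she can also send private, uniformly random recommendations from $\{H,T\}$, she need pay nothing. We show that the first kind of saving is, in the worst case, entirely beyond the reach of efficient algorithms, while signals always give an efficient way to save at least as much.

Monderer and Tennenholtz stated that pricing a set is NP-hard. They also stated that *exact* implementation, in which every desired strategy must remain non-dominated, is polynomial. Eidenbenz, Pignolet, Schmid, and Wattenhofer (2011) found errors in both arguments. Deng, Tang, and Zheng (2016) proved NP-hardness for six players. The strongest results known to us are those of Chen, Layegh Khavidaki, Haydn, Simola, and Sorge (2023). They prove that both problems are NP-hard for two players, the first even with budget zero.[^1] We know of no earlier result that identifies the best achievable guarantee for either problem.

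In Section 3 we extend the singleton formula to sets. Section 4 contains our main result, Theorem 2. It gives matching upper and lower bounds on polynomial-time approximation for both problems, for every number of players and at every level of the price. In Section 5 we turn to implementation devices. There Monderer and Tennenholtz showed that correlated equilibria have price zero, and we find the price of every distribution.

[^1]: This rules out any multiplicative approximation of $k(O)$, which is why we measure the loss for that problem additively. Rescaled to payoffs in $[0,1]$, their reduction separates price $0$ from price $\frac12$. Deng et al. also treat domination by mixed strategies, and Eidenbenz et al. prove hardness for an average-cost variant. We do not consider these variants.

## 2. k-implementation

We consider finite games with players $N=\{1,\dots,n\}$, $n\ge2$. Player $i$ has a set $X_i$ of at least two strategies and a payoff function $U_i:X\to\mathbb R$, where $X=X_1\times\dots\times X_n$. We write $M=\max_{i,x}|U_i(x)|$ and $[t]^+=\max\{t,0\}$. In computational statements the payoffs are rational and are given as a full table.

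A strategy *dominates* another if it earns at least as much against every $x_{-i}\in X_{-i}$, and more against some $x_{-i}$. By finiteness and transitivity, every dominated strategy is dominated by a non-dominated one.

A *promise* is a vector $V$ of functions $V_i:X\to\mathbb R_+$. Let $\bar X(U+V)$ be the set of profiles of non-dominated strategies under the payoffs $U+V$. The *cost* of $V$ is

$$\max_{x\in\bar X(U+V)}\ \sum_{i=1}^nV_i(x).$$

Let $O\subseteq X$ be nonempty.

- $V$ *implements* $O$ if $\bar X(U+V)\subseteq O$. The *price* $k(O)$ is the infimum of the costs of such promises.
- $V$ implements $O$ *exactly* if $\bar X(U+V)=O$. The corresponding infimum is $k^*(O)$.

We call $O$ *proper* if $O=O_1\times\dots\times O_n$ and $O_i\ne X_i$ for at least two players. We consider exact implementation only for proper sets. Monderer and Tennenholtz make the stronger assumption that $O_i\neq X_i$ for all players.

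In this notation, their Theorem 1 says that a single profile $z$ has the price

$$k(z)=\sum_{i=1}^n\max_{x_i\in X_i}\big(U_i(x_i,z_{-i})-U_i(z)\big),\tag{2.1}$$

and that this price is attained.

## 3. The price of a set

A *substitution* is a vector $f$ of maps $f_i:X_i\to X_i$. We write $f(x)=(f_1(x_1),\dots,f_n(x_n))$, and we think of $f_i(x_i)$ as the strategy that is to displace $x_i$. Define

$$\Phi(f)=\max_{x\in X}\ \sum_{i=1}^n\Big[U_i\big(x_i,f_{-i}(x_{-i})\big)-U_i\big(f(x)\big)\Big]^+ .\tag{3.1}$$

Assigning a dominating strategy to each undesired one is the idea behind the exponential algorithms of Eidenbenz et al. (2011) and Chen et al. (2023). The latter prove their algorithm for exact implementation correct in a class of games they call equitable, and they also characterize the sets of price zero. The following formula does not require equitability.

**Theorem 1** *For every nonempty $O\subseteq X$,*
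$$k(O)=\min\{\Phi(f): f(X)\subseteq O\}.$$
*If $O$ is proper, then*
$$k^*(O)=\min\{\Phi(f): f(X)\subseteq O\text{ and }f(y)=y\text{ for all }y\in O\}.$$
*Moreover, from any $f$ admitted in the second minimum one can construct, in polynomial time, an exact implementation of cost $\Phi(f)$.*

**Proof:** Let $V$ implement $O$. Let $f_i$ fix the non-dominated strategies under $U+V$, and send every other strategy to a non-dominated strategy that dominates it. For $x\in X$, the profile $y=f(x)$ lies in $\bar X(U+V)$, and

$$U_i(y)+V_i(y)\ge U_i(x_i,y_{-i})+V_i(x_i,y_{-i})\ge U_i(x_i,y_{-i}).$$

Since also $V_i(y)\ge0$, the cost of $V$ is at least $\Phi(f)$. If the implementation is exact, then $f$ fixes $O$. This proves both lower bounds.

Conversely, let $f(X)\subseteq O$. Put $Y_i=f_i(X_i)$ and $Y=f(X)$. For $y\in Y$ let

$$v_i(y)=\max_{x_i\in f_i^{-1}(y_i)}\big[U_i(x_i,y_{-i})-U_i(y)\big]^+ .$$

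The maximizers for different players can be chosen independently, and together they form a profile $x$ with $f(x)=y$. Therefore

$$\max_{y\in Y}\sum_i v_i(y)=\Phi(f).\tag{3.2}$$

By the definition of $v_i$,

$$(U_i+v_i)\big(f_i(x_i),y_{-i}\big)\ge U_i(x_i,y_{-i})\qquad\text{for all }x_i\in X_i,\ y_{-i}\in Y_{-i}.\tag{3.3}$$

For $\epsilon\ge0$ define

$$V^\epsilon_i(x)=\begin{cases}v_i(x)+\epsilon& x\in Y,\\ 2M+1& x_i\in Y_i,\ x_{-i}\notin Y_{-i},\\ 0& x_i\notin Y_i.\end{cases}$$

Let $x_i\notin Y_i$. Under $U+V^\epsilon$, the strategy $f_i(x_i)$ earns at least $\epsilon$ more than $x_i$ against $Y_{-i}$, and at least 1 more against all other profiles. Thus for $\epsilon>0$ we have $\bar X(U+V^\epsilon)\subseteq Y$, and the cost is at most $\Phi(f)+n\epsilon$. The first formula follows.

Now suppose that $O$ is proper and $f$ fixes $O$, so that $Y=O$. Take $V^0$. For every $i$ there is a profile $e_{-i}\notin O_{-i}$, so each strategy outside $O_i$ is still dominated by a strategy in $O_i$.

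Call the sum of a strategy's payoffs over $X_{-i}$, payments included, its *total*. Raise the payments at $(a,e_{-i})$, $a\in O_i$, until all strategies in $O_i$ have the same total. This preserves the dominations just described and changes no payment on $O$. A strategy has a larger total than any strategy it dominates. Hence the strategies in $O_i$ have the largest total in $X_i$, and none of them is dominated. The implementation is exact, and by (3.2) it costs $\Phi(f)$. $\square$

When $O=\{z\}$, the only admissible substitution is constant, and (3.1) becomes (2.1). Note also that a game with integer payoffs has integer prices.

## 4. Approximating the price

We now state the main result. In each part, the guarantee of the algorithm coincides with the hardness bound.

**Theorem 2** *Fix $n\ge2$, and consider $n$-player games with payoffs in $[0,1]$.*

**(a)** *An implementation of $O$ of cost at most $\min\{n,\ k(O)+n-1\}$ can be found in polynomial time. For every rational $c\in[0,1]$, it is NP-hard to distinguish*
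$$k(O)\le c\qquad\text{from}\qquad k(O)\ge c+n-1,$$
*even if $O$ is proper and all payoffs lie in $\{0,1-c,1\}$.*

**(b)** *For proper $O$, an exact implementation of cost at most $\min\{n,\ n\,k^*(O)\}$ can be found in polynomial time. For every rational $c\in(0,1]$, it is NP-hard to distinguish*
$$k^*(O)\le c\qquad\text{from}\qquad k^*(O)\ge nc,$$
*even if all payoffs lie in $\{0,c\}$.*

The cost of a given promise can be computed in polynomial time. Hence the theorem has the following consequence.

**Corollary 1** *Fix $n\ge 2$ and assume P $\ne$ NP. Even for payoffs in $\{0,1\}$, no polynomial algorithm always finds an implementation of cost less than $k(O)+n-1$. Nor, for any $\rho<n$, does one always find an exact implementation of cost at most $\rho\,k^*(O)$.*

The rest of this section proves Theorem 2.

### 4.1 The algorithms

For (a), implement the profile $z\in O$ that minimizes (2.1). Its price is at most $n$. To compare it with $k(O)$, take an optimal substitution $f$ and any $y_{-1}\in f_{-1}(X_{-1})$. Let $x_1$ be a best reply to $y_{-1}$, and let $z'=(f_1(x_1),y_{-1})\in O$. Player 1's term in $k(z')$ is $U_1(x_1,y_{-1})-U_1(z')$, which is at most $\Phi(f)$ by (3.1). Every other term is at most 1. Hence $k(z)\le k(z')\le k(O)+n-1$.

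For (b), let $f_i$ fix $O_i$, and send each $x_i\notin O_i$ to a strategy $a\in O_i$ that minimizes

$$\max_{y_{-i}\in O_{-i}}\big[U_i(x_i,y_{-i})-U_i(a,y_{-i})\big]^+ .$$

Let $\mu\le 1$ be the largest of these minima, over all $i$ and $x_i\notin O_i$. Every term in (3.1) is at most $\mu$, so $\Phi(f)\le n\mu$.

On the other hand, let $g$ be any substitution into $O$ that fixes $O$. Evaluating (3.1) at the profiles $(x_i,y_{-i})$ with $y_{-i}\in O_{-i}$ gives $\Phi(g)\ge\mu$. Hence $k^*(O)\ge\mu$, and Theorem 1 turns $f$ into the required implementation.[^2]

[^2]: The factor $n$ does not depend on the normalization of payoffs. In particular, the algorithm recognizes $k^*(O)=0$, a case studied by Eidenbenz, Oswald, Schmid, and Wattenhofer (2007).

### 4.2 A game of guesses and traps

Let $\alpha(H)$ be the size of a largest independent set in a graph $H$ with vertex set $W$. We use the following result of Håstad (1999), as derandomized by Zuckerman (2007): for every $\epsilon>0$, it is NP-hard to distinguish $\alpha(H)\ge|W|^{1-\epsilon}$ from $\alpha(H)\le|W|^\epsilon$.

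Take $\epsilon=1/(2n)$ and $m=\lceil|W|^{1/2}\rceil$. We may assume that $|W|^\epsilon\ge2^{n-1}$, since smaller graphs can be solved directly. Then $(|W|^\epsilon+1)^{n-1}\le|W|^{n\epsilon}\le m$. It is therefore NP-hard to distinguish the following two cases:

- **Large case:** $\alpha(H)\ge m$.
- **Small case:** $(\alpha(H)+1)^{n-1}\le m$.

Let $Z=\{1,\dots,m\}$, and let $\mathcal C$ be the family of nonempty cliques of $H$ with at most $n$ vertices.[^3]

**Strategies.** A *plan* of player $i$ is a tuple
$$q=(C_1,\dots,C_{i-1},z)\in Q_i=\mathcal C^{i-1}\times Z.$$
We call $C_j$ its *guess for $j$*, and $z$ its *number*. A desired strategy of player $i$ is a tuple
$$(q,t_1,\dots,t_{i-1},w)\in O_i=Q_i\times Z^{i-1}\times W.$$
We call $q$ its *plan*, $t_j$ its *trap for $j$*, and $w$ its *vertex*. The strategy set $X_i$ is the disjoint union of $Q_i$ and $O_i$, and the plan of a strategy $q\in Q_i$ is $q$ itself. The set $O=O_1\times\dots\times O_n$ is proper.

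A plan $q=(C_1,\dots,C_{i-1},z)$ of player $i$ *succeeds* against $y_{-i}\in O_{-i}$ if both of the following hold:

- **(S1)** For every $j<i$, the vertex of $y_j$ belongs to $C_j$.
- **(S2)** For every $l>i$, the trap for $i$ in $y_l$ differs from $z$.

Thus a player must locate all earlier players and escape the traps of all later ones.

**Payoffs.** Fix a rational $c\in[0,1]$.

- For $q\in Q_i$ and $y_{-i}\in O_{-i}$, let $U_i(q,y_{-i})=1$ if $q$ succeeds against $y_{-i}$.
- For $y\in O$, let $U_i(y)=1-c$ if $i$ is the unique player whose plan in $y$ succeeds against the other players' strategies in $y$.
- All remaining payoffs are 0.

At a desired profile at most one player has a positive payoff, so

$$\sum_iU_i(y)\le1-c\qquad\text{for every }y\in O.\tag{4.1}$$

Since $|\mathcal C|\le|W|^n$ and $n$ is fixed, the game can be constructed in polynomial time.

[^3]: Using small cliques to turn a gap in a graph parameter into a gap in a maximum load is an idea from hardness proofs for vector scheduling. See Chekuri and Khanna (2004) and Sandeep (2021).

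### 4.3 The large case

**Lemma 1** *In the large case $k(O)\le c$. If $c=1$, then also $k^*(O)\le1$.*

**Proof:** Let $w_1,\dots,w_m$ be distinct, pairwise non-adjacent vertices. A clique contains at most one of them. For a plan $q=(C_1,\dots,C_{i-1},z)$ define

$$\varphi_i(q)=(q,t_1,\dots,t_{i-1},w_z),$$

where $t_j$ is the index with $w_{t_j}\in C_j$ if there is one, and $t_j=1$ otherwise. These maps have the following property:

$(*)$ *Let $y\in O$ and $i<l$, with $y_i=\varphi_i(q_i)$ and $y_l=\varphi_l(q_l)$. Then it is impossible that both $q_i$ succeeds against $y_{-i}$ and $q_l$ succeeds against $y_{-l}$.*

Indeed, let $z$ be the number of $q_i$, so that $y_i$ has vertex $w_z$. If $q_l$ succeeds, then by (S1) its guess for $i$ contains $w_z$. The trap for $i$ in $y_l$ is then $z$, and $q_i$ violates (S2).

Let $f_i$ send every strategy with plan $q$ to $\varphi_i(q)$. Fix $x\in X$ with plans $q_1,\dots,q_n$, and put $y=f(x)$. The profile $y$ has the same plans.

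- If $q_i$ does not succeed against $y_{-i}$, then $U_i(x_i,y_{-i})=0$, whether $x_i$ lies in $Q_i$ or in $O_i$. Player $i$ contributes 0 to (3.1).
- If $q_i$ succeeds, then by $(*)$ no other player's plan does. Hence $U_i(y)=1-c$, and player $i$ contributes at most $c$.

The second alternative holds for at most one player. Thus $\Phi(f)\le c$, and Theorem 1 gives $k(O)\le c$.

Now let $c=1$, so that desired strategies always earn 0. Let $g_i$ equal $\varphi_i$ on $Q_i$ and the identity on $O_i$. Player $i$ contributes to the sum in (3.1) for $g$ only if $x_i\in Q_i$ and $x_i$ succeeds against $g_{-i}(x_{-i})$. By $(*)$ this holds for at most one player. Thus $k^*(O)\le\Phi(g)\le1$. $\square$

### 4.4 The small case

We first show that a player cannot spread her numbers over the graph without placing $n$ of them in a single clique.

**Lemma 2** *In the small case, for every map $\lambda:Z\to W$ there is a set $T\subseteq Z$ with $|T|=n$ and $\lambda(T)\in\mathcal C$.*

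**Proof:** Join distinct $z,z'\in Z$ if $\lambda(z)$ and $\lambda(z')$ are equal or adjacent. An independent set of this graph is mapped injectively to an independent set of $H$, so it has at most $\alpha=\alpha(H)$ elements. By the Ramsey bound of Erdős and Szekeres (1935), a graph with at least $\binom{\alpha+n-1}{n-1}$ vertices has a clique of size $n$ or an independent set of size $\alpha+1$. Since

$$\binom{\alpha+n-1}{n-1}=\prod_{r=1}^{n-1}\frac{\alpha+r}{r}\le(\alpha+1)^{n-1}\le m,$$

our graph has a clique $T$ of size $n$. $\square$

The next lemma makes all the players succeed at once. It applies to arbitrary substitutions, including those that change a strategy's plan.

**Lemma 3** *In the small case, for all maps $f_i:Q_i\to O_i$, $i\in N$, there are plans $q_1,\dots,q_n$ such that every $q_i$ succeeds against $f_{-i}(q_{-i})$.*

**Proof:** We prove the following statement by downward induction on $j$.

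*For all $C_1,\dots,C_{j-1}\in\mathcal C$ there are plans $q_j,\dots,q_n$ of players $j,\dots,n$, each beginning with $C_1,\dots,C_{j-1}$, such that whenever $j\le i<l\le n$:*

1. *the vertex of $f_i(q_i)$ belongs to the guess for $i$ in $q_l$;*
2. *the trap for $i$ in $f_l(q_l)$ differs from the number of $q_i$.*

For $j=n$, take $q_n=(C_1,\dots,C_{n-1},1)$.

Let $j<n$, and fix $C_1,\dots,C_{j-1}$. Let $\lambda(z)$ be the vertex of $f_j(C_1,\dots,C_{j-1},z)$. Choose $T$ by Lemma 2, and put $C_j=\lambda(T)$. Apply the induction hypothesis to $C_1,\dots,C_j$, obtaining $q_{j+1},\dots,q_n$.

The strategies $f_l(q_l)$, $l>j$, contain $n-j<n$ traps for $j$. Hence some $z\in T$ differs from all of these traps. Put $q_j=(C_1,\dots,C_{j-1},z)$.

For $i>j$, conditions 1 and 2 hold by induction. For $i=j$, condition 1 holds because $\lambda(z)\in C_j$, and condition 2 holds by the choice of $z$. This completes the induction.

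At $j=1$, conditions 1 and 2 are (S1) and (S2) for all players. $\square$

**Proof of Theorem 2:** The algorithms were given in Section 4.1. In the small case, let $f$ be any substitution with $f(X)\subseteq O$. Apply Lemma 3 to the restrictions of the $f_i$ to $Q_i$, and evaluate (3.1) at the resulting profile $q$. By (4.1),

$$\Phi(f)\ge\sum_{i=1}^n\big(1-U_i(f(q))\big)\ge n-1+c.$$

Theorem 1 gives $k^*(O)\ge k(O)\ge n-1+c$. Together with Lemma 1, this proves the hardness in (a), and the hardness in (b) for $c=1$. To obtain (b) for another value $c\in(0,1)$, multiply all payoffs of the latter game by $c$. $\square$

In the games used for (b), no desired strategy dominates another, since they all earn 0. These games therefore satisfy all the assumptions that Monderer and Tennenholtz make for exact implementation.

## 5. Implementation devices

We now let the interested party send private signals, as in Section 6 of Monderer and Tennenholtz (2004). An *implementation device* consists of finite signal sets $S_i$, a distribution $h$ on $S=S_1\times\dots\times S_n$, and payments $\tilde V_i:S\times X\to\mathbb R_+$. Player $i$ observes $s_i$ and acts according to a strategy $b_i:S_i\to X_i$.

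The strategy $b_i$ is *dominant* if the following holds for every signal $s_i$ of positive probability and every action $a\ne b_i(s_i)$. Conditional on $s_i$, and with payments included, $b_i(s_i)$ earns at least as much as $a$ in expectation against all strategies of the others, and more against some.

The device *implements* a distribution $\xi$ on $X$ if the players have dominant strategies $b_i$ and $b(s)$ has distribution $\xi$. Its cost is the largest value of $\sum_i\tilde V_i(s,b(s))$ over signals with $h(s)>0$. Let $k(\xi)$ be the infimum of the costs of such devices.

### 5.1 The price of a distribution

For a player $i$ and $a\in X_i$, define

$$r_i(a)=\max_{a'\in X_i}\ \sum_{x:\,x_i=a}\xi(x)\big(U_i(a',x_{-i})-U_i(x)\big)\ \ge 0.$$

For a set $A$ of pairs $(i,a)$ with $a\in X_i$, let $X_A=\{x\in X:(i,x_i)\in A\text{ for some }i\}$.

**Theorem 3** *For every distribution $\xi$ on $X$,*

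$$k(\xi)=\max_{A:\ \xi(X_A)>0}\ \frac{\sum_{(i,a)\in A}r_i(a)}{\xi(X_A)}.\tag{5.1}$$

*The price is attained by a device whose signals are recommended actions. For rational $\xi$, such a device can be found in polynomial time.*[^4]

**Proof:** Consider a device that implements $\xi$ at cost $k$, with dominant strategies $b$. Fix $i$, $a$, and a maximizer $a'$ in the definition of $r_i(a)$. At every signal of positive probability with $b_i(s_i)=a$, the action $a$ is at least as good as $a'$ against $b_{-i}$. Sum these inequalities, weighted by the probabilities of the signals, and drop the non-negative payments for $a'$. This gives

$$\mathbb E\big[\tilde V_i(s,b(s))\,\mathbf 1\{b_i(s_i)=a\}\big]\ge r_i(a).$$

Now sum over $(i,a)\in A$. The sum of the integrands is at most $k$, and it vanishes unless $b(s)\in X_A$. Hence $k\,\xi(X_A)\ge\sum_{(i,a)\in A}r_i(a)$, and $k$ is at least the right side of (5.1).

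Conversely, let $k$ equal the right side of (5.1). We claim that there are numbers $w_i(x)\ge0$ such that

$$\begin{aligned}
\sum_iw_i(x)&\le k\,\xi(x)&&\text{for all }x,\\
\sum_{x:\,x_i=a}w_i(x)&\ge\sum_{x:\,x_i=a}\xi(x)\big(U_i(a',x_{-i})-U_i(x)\big)&&\text{for all }i,a,a'.
\end{aligned}\tag{5.2}$$

Form a network with three kinds of arcs:

- from the source to each pair $(i,a)$, of capacity $r_i(a)$;
- from $(i,a)$ to each profile $x$ with $x_i=a$, of infinite capacity;
- from each profile $x$ to the sink, of capacity $k\xi(x)$.

Consider a finite cut, and let $A$ be the set of pairs on its source side. That side also contains $X_A$, so the capacity of the cut is at least

$$\sum_{(i,a)\notin A}r_i(a)+k\,\xi(X_A)\ \ge\ \sum_{(i,a)}r_i(a).$$

The inequality follows from the choice of $k$ if $\xi(X_A)>0$. If $\xi(X_A)=0$, it holds because $r_i(a)=0$ for all $(i,a)\in A$. By the max-flow min-cut theorem, some flow saturates all arcs leaving the source. Its value on the arc from $(i,x_i)$ to $x$ is the required $w_i(x)$.

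Any non-negative solution of (5.2) yields a device. Take $S=X$ and $h=\xi$. For $\xi(s)>0$, put

$$\tilde V_i(s,x)=\begin{cases}0&x_i\ne s_i,\\ w_i(s)/\xi(s)&x=s,\\ w_i(s)/\xi(s)+4M+1&x_i=s_i,\ x_{-i}\ne s_{-i}.\end{cases}$$

Fix a recommendation $a$ to player $i$ that has positive probability, and an action $a'\ne a$. If the others obey, then (5.2) says that $a$ is at least as good as $a'$.

Suppose instead that the others use strategies under which, with conditional probability $p$, at least one of them disobeys. On this event the difference $U_i(a,\cdot)-U_i(a',\cdot)$ changes by at most $4M$, while the payment for $a$ rises by $4M+1$. The advantage of $a$ is therefore at least $p$. We have $p=1$ when some other player always disobeys. Thus obedience is dominant, and the cost is at most $k$.

Finally, minimizing $k$ subject to (5.2) and $w\ge 0$ is a linear program of polynomial size. $\square$

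For a point mass, (5.1) reduces to (2.1). All the numbers $r_i(a)$ vanish precisely when $\xi$ is a correlated equilibrium. We thus also obtain Theorem 8 of Monderer and Tennenholtz, together with its converse.

**Corollary 2** *$k(\xi)=0$ if and only if $\xi$ is a correlated equilibrium.*

[^4]: The reward for obeying when others disobey is due to Monderer and Tennenholtz. Formula (5.1) has the form of Border's (1991) condition for reduced-form auctions, which Che, Kim, and Mierendorff (2013) derive from network flows. Signals combined with payments have been optimized for *expected* cost by Sauerberg and Oesterheld (2024) and by Zhang, Lin, Chen, and Sandholm (2025). Our cost is the worst-case payment.

### 5.2 Implementing a set with a device

With a device, the loss of $n-1$ in Theorem 2 disappears.

**Theorem 4** *Given a game and a nonempty set $O$, one can find in polynomial time a device that implements a distribution supported on $O$ at a cost of at most $k(O)$.*

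**Proof:** Rescale so that the payoffs are integers. By Theorem 1, $k(O)$ is then an integer between $0$ and $2nM$.

For fixed $k$, regard both $\xi$ and $w\ge0$ as unknowns in (5.2), and require $\xi$ to be a distribution supported on $O$. This is a linear system. We show that it is feasible for $k=k(O)$.

Take an optimal substitution $f$, with $Y$ and $v$ as in the proof of Theorem 1. The game with strategy sets $Y_i$ and payoffs $U_i+v_i$ has a mixed equilibrium (Nash, 1950). Let $\xi$ be its distribution. Put $w_i=\xi v_i$ on $Y$, and $w_i=0$ elsewhere. The first line of (5.2) follows from (3.2).

For $a\in Y_i$ and $a'\in X_i$, the equilibrium property and (3.3) give

$$\sum_{y\in Y:\,y_i=a}\xi(y)(U_i+v_i)(y)\ \ge\sum_{y\in Y:\,y_i=a}\xi(y)(U_i+v_i)\big(f_i(a'),y_{-i}\big)\ \ge\sum_{y\in Y:\,y_i=a}\xi(y)U_i(a',y_{-i}).$$

This is the second line of (5.2). For $a\notin Y_i$, both sides of that line vanish.

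Feasibility is monotone in $k$. Binary search therefore finds the least integer $k\ge0$ for which the system is feasible, and this integer is at most $k(O)$. The construction in Theorem 3 turns a solution into the required device. $\square$

The algorithm computes neither $k(O)$ nor a Nash equilibrium. They are used only to prove that the linear system has a solution.

## 6. Conclusions, discussion and further research

The singleton formula of Monderer and Tennenholtz extends to sets and to distributions, and the two extensions behave very differently. For sets, no efficient algorithm has a better worst-case guarantee than the one that implements the cheapest single profile, unless P = NP. For exact implementation, the same is true of the algorithm that treats each player separately. In both cases the difficulty lies in arranging that payments to different players do not fall due together. Private signals remove this difficulty: linear programming then does at least as well as the best promise without signals.

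Several questions remain. Our lower bounds concern domination by pure strategies, and we do not know the thresholds when mixed strategies may dominate. Our games have large strategy sets, and better guarantees may be possible for structured classes such as congestion games. Finally, we have assumed complete information throughout. It would be interesting to find a counterpart of (5.1) for games in informational form, and in particular for VCG auctions.
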